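\documentclass[11pt]{article}

\usepackage{a4wide,amsthm,amssymb,amsmath,array,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{observation}{Observation}

\begin{document}

\title{Two-colored pseudoline arrangements without bichromatic triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the conjecture of Bj\"orner, Las Vergnas, Sturmfels, White and
Ziegler that every simple arrangement of red and blue pseudolines, with both
colors present, has a triangle bounded by both colors. For every $n\geq 36$ we
construct an arrangement of $9$ blue and $n-9$ red pseudolines in which all
triangles are monochromatic. The construction works in the projective plane
and in the Euclidean plane.

The proof rests on a continuous motion, followed one mutation at a time, which
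pushes a bichromatic triangle along a bundle of pseudolines until it
disappears. Nine such bundles are placed along a Pappus configuration.

As a consequence, the graph joining two pseudolines when they bound a common
triangle, which was conjectured to be connected, can have arbitrarily many
vertices and no component with more than $35$ of them. Moreover, every simple
arrangement of $N\geq4$ pseudolines, colored in any way with any number of
colors, is contained in one with at most $36N$ pseudolines and only
monochromatic triangles.
\end{abstract}

\section{Introduction}

A \emph{pseudoline} is a non-contractible simple closed curve in the real
projective plane. An \emph{arrangement} is a finite family of pseudolines any
two of which meet in exactly one point, where they cross. It is \emph{simple}
if no three have a common point. Its \emph{triangles} are the cells with three
sides. They are the places where the arrangement can change: moving one side
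of a triangle across the opposite vertex is a \emph{mutation}.
Levi~\cite{Levi} showed that every pseudoline of a simple arrangement of at
least four pseudolines bounds at least three triangles, and
Ringel~\cite{Ringel57} that mutations connect all simple arrangements of a
given size. For general background we refer to~\cite{BLSWZ}.

In 1993 Bj\"orner, Las Vergnas, Sturmfels, White and Ziegler~\cite{BLSWZ}
proposed the following conjecture. If the pseudolines of a simple arrangement
are colored red and blue, and both colors are used, then some triangle is
\emph{bichromatic}, that is, it has sides of both colors. For straight lines
this follows by continuous motion: translate all blue lines together in a
generic direction, and look at the first triangle that collapses. Felsner,
Pilz and Schnider~\cite{FPS} extended the result to arrangements of
approaching pseudolines. More recently, Radtke, Keszegh and Lauff~\cite{RKL}
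proved that there is always a bichromatic triangle or quadrangle, and obtained
a bichromatic triangle under additional assumptions on the coloring. The
analogous statement for oriented matroids of rank four fails, since
Richter-Gebert~\cite{RG} found one with an element that belongs to no mutation.
Levi's theorem excludes this phenomenon for pseudolines, and to our knowledge
the conjecture had remained open.

Our method resembles that of Aichholzer, Garc\'{\i}a, Orden and Ramos~\cite{AGOR}.
They move an extreme point of a planar set along a ray chosen so that all
mutations on the way have the same kind of effect, and they continue until the
set has the structure they want. We work in the dual setting. In
Section~\ref{sec:moving} we move the place where a red pseudoline crosses a
nearby blue one. Each step destroys a bichromatic triangle, and may create
another one a position further on. We choose the route so that, after at most
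two steps, no new one is created.

In Section~\ref{sec:main} we replace each line of a Pappus configuration by a
bundle of one blue and three red pseudolines, and perform this motion at the
nine triple points. The result is a counterexample with $36$ pseudolines.
Replacing lines by narrow bundles is a standard device, and opening up the
triple points of the Pappus configuration goes back to Ringel's
non-stretchable arrangement~\cite{Ringel56}.

We then show that the conjecture fails in a strong sense. The \emph{triangle
graph} of an arrangement has the pseudolines as vertices, two of them being
adjacent if they bound a common triangle. The conjecture says that this graph
is connected. We obtain arrangements of $n=35k+1$ pseudolines whose triangle
graph has at least $k+1$ components, each with at most $35$ vertices. By Levi's
theorem there are never more than $n/3$ components, so the order of magnitude
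is optimal. Finally, we prove that no colored subarrangement forces a
bichromatic triangle. The proofs do not depend on any of the cited results.

\section{Moving a crossing along a cable}
\label{sec:moving}

The \emph{crossing sequence} of a pseudoline $x$ in a simple arrangement lists
the other pseudolines in the cyclic order in which $x$ meets them. Two
pseudolines are \emph{neighbors on $x$} if they are consecutive in this
sequence. An \emph{edge} is the arc of a pseudoline between two consecutive
crossings. We begin with the usual description of triangles.

\begin{lemma}\label{lem:triangle}
In a simple arrangement of at least four pseudolines, $x$, $y$ and $z$ bound a
triangle if and only if any two of them are neighbors on the third.
\end{lemma}

\begin{proof}
The sides of a triangle are edges, so the condition is necessary. Conversely,
the condition gives three edges forming a closed curve $\gamma$ that no fourth
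pseudoline meets. A non-contractible closed curve meets every pseudoline, so
$\gamma$ is contractible.

There are eight closed curves made of one of the two arcs of each of $x,y,z$.
Four of them bound the four cells of the arrangement $\{x,y,z\}$. Each of the
other four differs from one of these by a whole pseudoline, and is therefore
non-contractible. Hence $\gamma$ bounds a cell of $\{x,y,z\}$, and no other
pseudoline enters this cell.
\end{proof}

The mutation of a triangle bounded by $x,y,z$ produces another simple
arrangement. On each of the three pseudolines it exchanges the other two, and
it leaves all other crossing sequences as they were.

In the rest of this section we work with arcs of the pseudolines of a simple
arrangement, which we call \emph{strands}. Suppose that three strands $m,b,c$
run side by side in this order, and are oriented in the same direction. A
\emph{switch} is a place where $m$ crosses $b$ and, immediately afterwards,
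$c$. After the switch the strands run in the order $b,c,m$. The next lemma
describes one step of our motion.

\begin{lemma}\label{lem:step}
Suppose that on each of $m,b,c$ the last crossing before the switch is with the
same strand $y$, and that $y$ meets $m,b,c$ consecutively in this order. Then
two mutations move the switch past $y$. On each of $m,b,c$ the crossing with
$y$ now comes right after the switch, on $y$ the string $m\,b\,c$ is replaced
by $b\,c\,m$, and nothing else changes.
\end{lemma}

\begin{proof}
The relevant parts of the crossing sequences are
$$
m:\ y\,b\,c,\qquad b:\ y\,m,\qquad c:\ y\,m,\qquad y:\ m\,b\,c.
$$
By Lemma~\ref{lem:triangle}, the strands $y,m,b$ bound a triangle. Its mutation
gives
$$
m:\ b\,y\,c,\qquad b:\ m\,y,\qquad c:\ y\,m,\qquad y:\ b\,m\,c.
$$
Now $y,m,c$ bound a triangle, and its mutation gives
$$
m:\ b\,c\,y,\qquad b:\ m\,y,\qquad c:\ m\,y,\qquad y:\ b\,c\,m. \qedhere
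$$
\end{proof}

For us $m$ and $c$ will be red and $b$ will be blue, so the triangle $y,m,b$ is
bichromatic. We need a route on which the motion ends with no such triangle
left.

Consider the plane $u+v+w=0$ in $\mathbb{R}^3$. Let $A$ be the family of four
parallel strands
$$
c_A:\ u=-2,\qquad b_A:\ u=-1,\qquad m_A:\ u=5,\qquad s_A:\ u=6,
$$
restricted to a large disk. Define $B$ and $C$ in the same way from the
coordinates $v$ and $w$; see Figure~\ref{fig:junction}. We call $A$, $B$ and
$C$ \emph{cables}. The strands $b_A,b_B,b_C$ are blue and the other nine are
red. The \emph{inner side} of a cable is the side on which its coordinate is
larger.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.25]
\foreach \a in {0,120,240}{
\begin{scope}[rotate=\a]
\draw[red] (-13,-2)--(13,-2);
\draw[blue,very thick] (-13,-1)--(13,-1);
\draw[red] (-13,5)--(13,5);
\draw[red] (-13,6)--(13,6);
\end{scope}}
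\node[right] at (13,6.3) {\small $s_A$};
\node[right] at (13,4.7) {\small $m_A$};
\node[right] at (13,-0.7) {\small $b_A$};
\node[right] at (13,-2.3) {\small $c_A$};
\end{tikzpicture}
\caption{The three cables before the switches are inserted. The thick strands
are blue.}
\label{fig:junction}
\end{figure}

On the strand $u=a$, the strand $w=t$ is met at $v=-a-t$. Sorting by $v$, we
obtain the crossing sequences
\begin{align}
b_A,\ c_A:&\qquad [\,s_C\,m_C\,]\ \ c_B\,b_B\,b_C\,c_C\ \ [\,m_B\,s_B\,],
\label{eq:bc}\\
m_A,\ s_A:&\qquad [\,s_C\,m_C\,b_C\,c_C\,]\ \ [\,c_B\,b_B\,m_B\,s_B\,].
\label{eq:ms}
\end{align}
The sequences for the other cables follow by permuting $A,B,C$. The twelve
crossings outside the brackets form the \emph{core}. The bracketed crossings
between $A$ and $B$ form the \emph{corner} $AB$, and the corners $AC$ and $BC$
are defined likewise. Thus each of the two ends of a cable lies at one corner.

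Now choose one end of each cable as its \emph{exit}, orient the cable towards
it, and insert a switch of $m,b,c$ at the exit, after all the crossings. Read
from its inner side, each cable then
\begin{equation}\label{eq:rule}
\text{enters in the order } s,m,b,c
\quad\text{and leaves in the order } s,b,c,m.
\end{equation}
We call the resulting disk a \emph{junction}. In it, two strands of different
cables cross exactly once. The only crossings within a cable are those of $m$
with $b$ and with $c$. Mutations inside the junction preserve these facts, as
well as~\eqref{eq:rule}.

\begin{lemma}\label{lem:junction}
For every choice of the three exits, the switches can be moved inside the
junction so that each blue strand $b$ has the following properties.
\begin{itemize}
\item[(a)] On every strand that crosses $b$ in the junction, both neighbors of
$b$ are met in the junction. Each of them is either blue or a red strand of
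the cable of $b$.
\item[(b)] Let $m$ be the strand of the cable of $b$ that crosses $b$. Both
neighbors of $m$ on $b$ are met in the junction, and they are red strands of
other cables.
\item[(c)] The other two blue strands are neighbors on $b$.
\end{itemize}
\end{lemma}

\begin{proof}
The motion will change only the bracketed parts of \eqref{eq:bc}
and~\eqref{eq:ms}, and a switch will affect only the corner at which it was
inserted. Hence we can treat the corners separately. By symmetry it is enough
to consider the corner $AB$. We read its crossing sequences from the middle of
the junction outwards, as listed in Table~\ref{tab:corner}.

\begin{table}[ht]
\centering
\setlength{\extrarowheight}{1mm}
\begin{tabular}{c|l|l|l}
strand & no exit & exit of $A$ only & exits of $A$ and $B$\\ \hline
$b_A,\ c_A$ & $m_B\,s_B$ & $m_A\,m_B\,s_B$ & $m_A\,m_B\,s_B$\\
$m_A$ & $c_B\,b_B\,m_B\,s_B$ & $c_B\,b_B\,b_A\,c_A\,m_B\,s_B$
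      & $c_B\,b_B\,b_A\,c_A\,m_B\,s_B$\\
$s_A$ & $c_B\,b_B\,m_B\,s_B$ & $c_B\,b_B\,m_B\,s_B$ & $m_B\,c_B\,b_B\,s_B$\\
$b_B,\ c_B$ & $m_A\,s_A$ & $m_A\,s_A$ & $m_A\,m_B\,s_A$\\
$m_B$ & $c_A\,b_A\,m_A\,s_A$ & $m_A\,c_A\,b_A\,s_A$
      & $m_A\,c_A\,b_A\,b_B\,c_B\,s_A$\\
$s_B$ & $c_A\,b_A\,m_A\,s_A$ & $m_A\,c_A\,b_A\,s_A$ & $m_A\,c_A\,b_A\,s_A$
\end{tabular}
\caption{The crossing sequences in the corner $AB$ at the end of the motion.}
\label{tab:corner}
\end{table}

{\it Case 1.} There is no exit at the corner. We move nothing, and the
sequences are those in the column ``no exit''.

{\it Case 2.} There is exactly one exit, say that of $A$. On each of
$m_A,b_A,c_A$ the last two crossings before the switch are with $m_B$ and
$s_B$. Each of $m_B$ and $s_B$ meets $c_A,b_A,m_A$ consecutively. By
Lemma~\ref{lem:step} we can move the switch past $s_B$ and then past $m_B$.
This gives the next column.

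{\it Case 3.} Both exits are at the corner. We first move the switch of $A$ as
in Case~2. The switch of $B$ comes after all the crossings involved, so it does
not interfere. On each of $m_B,b_B,c_B$ the last crossing before the switch of
$B$ is still with $s_A$, and $s_A$ still meets $c_B,b_B,m_B$ consecutively. We
move the switch of $B$ past $s_A$ and stop. This gives the last column.

In Table~\ref{tab:corner}, and in the core string $c_B\,b_B\,b_C\,c_C$
of~\eqref{eq:bc}, no blue entry is first or last. Every entry next to a blue
one is either blue or belongs to the same cable as that blue entry. This
proves~(a). The core string also proves~(c).

For (b), in Cases 2 and~3 the crossing of $b_A$ with $m_A$ is followed by
$m_B$. It is preceded by the last crossing of $b_A$ in the core, which is with
$c_C$ by~\eqref{eq:bc}. In Case~3, the neighbors of $m_B$ on $b_B$ are $m_A$
and $s_A$. All of these are red strands of other cables.
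\end{proof}

\section{Arrangements with only monochromatic triangles}
\label{sec:main}

The four strands of a cable must cross each other exactly once. We will see
that three junctions achieve this, provided that their inner sides alternate.
So we need a system of lines with three triple points on each line, in which
these sides can be chosen consistently.

Let $(t_1,t_2,t_3)=(-3,1,2)$. Let $\mathcal{P}$ consist of the nine lines
$u=t_i$, $v=t_i$ and $w=t_i$ in the projective closure of the plane
$u+v+w=0$. Three numbers from $\{-3,1,2\}$ add up to zero only when they are
distinct. Hence the finite triple points are the six permutations of
$(t_1,t_2,t_3)$. Each of the three parallel classes has one more triple point
at infinity, and all other vertices are double points. Each line contains
three triple points; this is a Pappus configuration.

\begin{lemma}\label{lem:pappus}
We can orient each line of $\mathcal{P}$, give it a base point, and declare one
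of its two local sides to be inner at each of its triple points, in such a way
that the following hold.
\begin{itemize}
\item[(i)] None of the six sectors around a triple point lies on the inner side
of all three lines.
\item[(ii)] Travel once along a line from its base point, carrying its sides
along continuously. Then the inner side at the second triple point is opposite
to the inner sides at the first and the third.
\end{itemize}
\end{lemma}

\begin{proof}
At the point $(t_{\sigma(1)},t_{\sigma(2)},t_{\sigma(3)})$, let the inner side
of each of the three lines be the side where its coordinate increases if
$\sigma$ is even, and the side where it decreases if $\sigma$ is odd. Since
$u+v+w=0$, the three coordinates can neither all increase nor all decrease.
Thus (i) holds at the finite triple points.

Orient the line $u=t_i$ by increasing $v$, and put its base point before both
of its finite triple points. These two points differ by a transposition, so
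their inner sides are opposite. At the third triple point, which is at
infinity, we choose the inner side as required by~(ii).

For $i=1,2,3$, the second triple point is
$$
(t_1,t_3,t_2),\qquad (t_2,t_3,t_1),\qquad (t_3,t_2,t_1),
$$
and these permutations are odd, even and odd. Hence, on the arcs that arrive at
infinity, the inner sides are $u>t_1$, $u<t_2$ and $u>t_3$. Next to these arcs
there are four consecutive sectors. Writing $+$ for inner and $-$ for outer,
they have the patterns
$$
(-,+,-),\qquad (+,+,-),\qquad (+,-,-),\qquad (+,-,+).
$$
The two remaining sectors are opposite to the second and the third, so they
have the patterns $(-,-,+)$ and $(-,+,+)$. This proves (i) at infinity. The
other two parallel classes are handled by cyclic shifts of the coordinates,
which preserve the parity of $\sigma$.
\end{proof}

We can now assemble the counterexample.

\begin{theorem}\label{thm:main}
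For every $n\geq36$ there is a simple arrangement of $9$ blue and $n-9$ red
pseudolines in the projective plane that has no bichromatic triangle.
\end{theorem}

\begin{proof}
Add to $\mathcal{P}$ another $n-36$ lines in general position and color them
red. Choose small disjoint disks around the vertices of the resulting line
arrangement, and thin disjoint strips along its edges. Each additional line
remains a single strand. Each line of $\mathcal{P}$ is replaced by a cable of
one blue strand $b$ and three red strands $r_1,r_2,r_3$, as follows.

In the strips, the strands run side by side without crossing. In the disk
around a double point, the strands of the two lines cross in a rectangular
grid. In the disk around a triple point we place a junction from
Lemma~\ref{lem:junction}, with the inner sides of Lemma~\ref{lem:pappus} and
with the exits given by the orientations of the lines. To see that the junction
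fits, note that opposite sectors have opposite patterns. By
Lemma~\ref{lem:pappus}(i), the six sectors therefore have exactly the six
patterns other than $(+,+,+)$ and $(-,-,-)$. Consecutive sectors differ in one
sign, which determines their cyclic order up to reversal. So a homeomorphism
takes the three lines with their inner sides to the lines $u=0$, $v=0$, $w=0$
with their positive sides.

We check that the strands close up correctly. Travel along a line of
$\mathcal{P}$ from its base point, and call ``top'' the inner side at its first
triple point. By Lemma~\ref{lem:pappus}(ii), the inner sides at its three
junctions are top, bottom and top. Start with the order $(r_2,r_1,b,r_3)$, read
from top to bottom. Applying~\eqref{eq:rule} three times gives
$$
(r_2,r_1,b,r_3)\ \longrightarrow\ (r_2,b,r_3,r_1)\ \longrightarrow\
(r_3,r_2,b,r_1)\ \longrightarrow\ (r_3,b,r_1,r_2).
$$
Before each junction the blue strand is third from the inner side,
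as~\eqref{eq:rule} requires. The final order is the reverse of the initial one.
A neighborhood of a line is a M\"obius band, so each strand is joined to itself
at the base point and becomes a pseudoline. The crossings within the cable are
those of $r_1$ with $b$ and $r_3$, of $r_3$ with $b$ and $r_2$, and of $r_2$
with $b$ and $r_1$. Thus each pair in the cable crosses exactly once. Strands
of two different lines also cross exactly once, in the disk around the common
point of these lines. Hence we have a simple arrangement of $n$ pseudolines.

Let $b$ be a blue pseudoline. Properties (a) and (b) of
Lemma~\ref{lem:junction} extend to the whole arrangement:
\begin{itemize}
\item[(A)] On every other pseudoline, each neighbor of $b$ is either blue or a
red pseudoline of the cable of $b$.
\item[(B)] If $z$ is a red pseudoline of the cable of $b$, then both neighbors
of $z$ on $b$ are red pseudolines of other cables.
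\end{itemize}
Indeed, for crossings in a junction these statements are (a) and~(b). For
crossings in a grid, (A) holds because $b$ is second or third in its cable in
each of the four orders above. The pseudolines of the cable of $b$ cross $b$
only in junctions, so (B) has no further cases.

Now suppose that $b$ bounds a triangle together with $y$ and $z$. Assume that
$z$ belongs to the cable of $b$. Since $y$ is a neighbor of $z$ on $b$, it is a
red pseudoline of another cable by~(B). But $y$ is also a neighbor of $b$ on
$z$, which contradicts~(A). So $z$ does not belong to the cable of $b$. As $z$
is a neighbor of $b$ on $y$, property (A) shows that $z$ is blue. By symmetry
$y$ is blue too. Therefore every triangle with a blue side has three blue
sides.
\end{proof}

\begin{observation}
The Euclidean version of the conjecture fails as well. Take the arrangement of
Theorem~\ref{thm:main} with $n+1\geq37$ pseudolines, and use one of the
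additional red lines as the line at infinity. The bounded triangles of the
resulting Euclidean arrangement of $n$ pseudolines are triangles of the
projective arrangement, so they are monochromatic.
\end{observation}

\begin{observation}
Simple arrangements represent uniform oriented matroids of rank three, and
their triangles correspond to the mutations of the oriented matroid;
see~\cite{BLSWZ}. Theorem~\ref{thm:main} thus gives such an oriented matroid on
$36$ elements, and a partition of its ground set into two nonempty parts, such
that every mutation lies within one part.
\end{observation}

To go further, we use the counterexample as a building block. Call a simple
arrangement, colored with any number of colors, \emph{pure} if all of its
triangles are monochromatic.

Let $\mathcal{C}^+$ be the arrangement of Theorem~\ref{thm:main} with $n=37$.
Let $L$ be its additional red line, and let
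$\mathcal{C}=\mathcal{C}^+\setminus\{L\}$, which is the arrangement with
$n=36$. Both are pure. Remove from the projective plane a small open disk
around a point of $L$ that lies outside all cables, and cut the remaining
M\"obius band along $L$. We obtain a rectangle, which we call the \emph{block}.
It contains $36$ arcs that run from its left side to its right side, cross
pairwise once, and so reverse their order. On both sides the first and the last
arc are red, because they are outermost strands of cables.

Let $e$ be an edge of a pseudoline $\ell$ in a simple arrangement. To
\emph{insert the block in $e$} is to replace a short piece of $e$ by a thin copy
of the block, and the rest of $\ell$ by $36$ strands running side by side. As
the block reverses the order, the strands close up to $36$ pseudolines, which
we call \emph{new}. The result is a simple arrangement. The new pseudolines
alone form a copy of $\mathcal{C}$. If we keep just one of them, we recover the
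original arrangement up to isomorphism.

\begin{lemma}\label{lem:block}
Let $\mathcal{A}$ be a pure arrangement of at least four pseudolines. Let $e$ be
an edge of a pseudoline $\ell$ of color $\alpha$, and suppose that both
endpoints of $e$ are crossings with pseudolines of color $\alpha$. Insert the
block in $e$, giving its red arcs the color $\alpha$ and its blue arcs any one
color $\beta$. Then the resulting arrangement is pure.
\end{lemma}

\begin{proof}
We classify the triangles of the resulting arrangement by their number of new
sides, and use Lemma~\ref{lem:triangle} throughout. Note that neighbors remain
neighbors when other pseudolines are deleted.

{\it Case 1.} No side is new, or all three are. Then the three pseudolines
bound a triangle of $\mathcal{A}$ or of $\mathcal{C}$, respectively, and this
triangle is monochromatic.

{\it Case 2.} The sides are a new pseudoline $x$ and two old ones $y,z$. On $y$
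the $36$ new pseudolines are consecutive. Since $z$ is a neighbor of $x$ on
$y$, the pseudoline $x$ is the first or the last of them, so it has color
$\alpha$. Deleting the other new pseudolines shows that $\ell,y,z$ bound a
triangle of $\mathcal{A}$. Hence $y$ and $z$ have color $\alpha$ too.

{\it Case 3.} The sides are two new pseudolines $x,x'$ and an old one $y$. The
crossing of $x$ and $x'$ lies in the block, and $y$ is a neighbor of $x'$ on
$x$. Thus $y$ passes through an endpoint of $e$, and has color $\alpha$. If we
delete the other old pseudolines, then $y$ crosses the new ones as $L$ does in
$\mathcal{C}^+$. So $x,x',L$ bound a triangle of $\mathcal{C}^+$. Since $L$ is
red, $x$ and $x'$ come from red arcs, and they have color $\alpha$.
\end{proof}

Inserting blocks into one another breaks the triangle graph into pieces of
bounded size.

\begin{theorem}\label{thm:components}
For every $k\geq1$ there is a simple arrangement of $35k+1$ pseudolines whose
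triangle graph has at least $k+1$ components, each with at most $35$ vertices.
\end{theorem}

\begin{proof}
We construct by induction a pure arrangement $\mathcal{A}_k$ of $35k+1$
pseudolines, using all the colors $0,\ldots,k$, with the following properties.
Each color is used at most $35$ times. The color $k$ is used exactly $9$ times.
Some pseudoline of color $k$ has an edge whose two endpoints are crossings with
pseudolines of color $k$.

For $k=1$ we take $\mathcal{C}$, with red as color $0$ and blue as color $1$.
The required edge exists by Lemma~\ref{lem:junction}(c). Given $\mathcal{A}_k$,
we insert the block in that edge with $\alpha=k$ and $\beta=k+1$. The result is
pure by Lemma~\ref{lem:block}, and it has $35$ more pseudolines. The color $k$
is now used $9-1+27=35$ times, and the color $k+1$ is used $9$ times. The edges
given by Lemma~\ref{lem:junction}(c) lie inside the block, which no old
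pseudoline meets, so they are edges of the new arrangement. This completes the
induction.

In a pure arrangement, every component of the triangle graph is contained in a
color class. The theorem follows.
\end{proof}

Inserting blocks side by side shows that the presence of a given colored
pattern never forces a bichromatic triangle.

\begin{theorem}\label{thm:universal}
Let $\mathcal{A}$ be a simple arrangement of $N\geq4$ pseudolines, colored
arbitrarily. There is a pure arrangement of at most $36N$ pseudolines, using the
same colors, that has a subarrangement isomorphic to $\mathcal{A}$ by an
isomorphism preserving the colors.
\end{theorem}

\begin{proof}
Fix one of the colors, say $\alpha$, and temporarily give it to all pseudolines
of $\mathcal{A}$. This arrangement is pure. On each pseudoline $\ell$ choose an
edge $e_\ell$ of $\mathcal{A}$.

We now process the pseudolines whose original color is not $\alpha$, one at a
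time. When $\ell$ is processed, the middle part of $e_\ell$ lies in an edge of
the current arrangement. Each endpoint of this edge is a crossing with a
pseudoline that has not been replaced, or with an outermost strand of an
earlier insertion. Both kinds have color $\alpha$. We insert the block in this
edge, taking as $\beta$ the original color of $\ell$. By Lemma~\ref{lem:block}
the arrangement stays pure.

At the end, keep the pseudolines that were not replaced, and from each block
keep one pseudoline that comes from a blue arc. They form a copy of
$\mathcal{A}$ with its original colors.
\end{proof}

\section{Concluding Remarks}

For straight lines, moving one color class against the other always leads to a
bichromatic mutation. Theorem~\ref{thm:main} shows that two families of
pseudolines can be interlocked so that no such mutation is available, and
Theorem~\ref{thm:components} does the same for arbitrarily many families of
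bounded size. The only global ingredient is the choice of sides in
Lemma~\ref{lem:pappus}. Everything else takes place in a disk with twelve
strands.

We do not claim that the constants $36$, $9$ and $35$ are optimal. The
following problems remain open:

\begin{itemize}
\item Find the smallest number of pseudolines in a two-colored simple
arrangement without bichromatic triangles, and the smallest possible size of a
color class.
\item Determine the largest number of components of the triangle graph of $n$
pseudolines. For $n\equiv1\pmod{35}$ and $n\geq36$ it lies between $n/35$ and
$n/3$.
\item Decide whether there is always a bichromatic triangle when the red
subarrangement and the blue subarrangement are each stretchable.
\end{itemize}

\end{document}
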